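\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hs}{\mathcal H^{n-1}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
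\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the failure of stress--strain duality]{On the failure of stress--strain duality in perfect plasticity with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the convexity inequality
$$[\sigma:p]\le H(p)$$
of perfect plasticity with mixed boundary conditions, whose general validity was left open by Babadjian and Llerena. For an anisotropic elasticity set and a three-dimensional ball clamped on two tangent caps, we give explicit admissible fields whose pairing $[\sigma:p]$ is a Dirac mass at the point of tangency. The dynamic problem then has two solutions that start from rest under the same smooth force. If the caps do not touch, the inequality and uniqueness hold for every convex elasticity set. For the von Mises, Tresca and Mohr--Coulomb criteria, the inequality fails in every dimension $n\ge2$ for a suitable interface of zero surface measure. Both counterexamples separate the static from the kinematic limit load and produce an infinite Lavrentiev gap for Hencky's functional.
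\end{abstract}

\maketitle
{\small
\noindent\textbf{Keywords:} perfect plasticity, stress--strain duality, mixed boundary conditions, non-uniqueness, Lavrentiev gap

\noindent\textbf{MSC 2020:} 74C05, 35Q74, 49J45
}

\section{Introduction}
We study the system of small-strain perfect plasticity
\begin{equation}\label{eq:system}
\ddot u-\dv\sigma=f,\qquad Eu=e+p,\qquad \sigma=\A e\in K,\qquad H(\dot p)=\sigma:\dot p
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^n$. Here $Eu$ is the symmetric gradient, $\A$ is the elasticity tensor, $K$ is a closed convex set of symmetric matrices and $H(q)=\sup_{\tau\in K}\tau:q$. The body is clamped on $\Gamma_D\subset\partial\Omega$ and traction free on $\Gamma_N\subset\partial\Omega$. The two parts meet along an interface $\Sigma$ of zero surface measure.

In the energy space $\sigma$ is only square integrable, while $p$ is a measure. Their product is therefore defined through an integration by parts, as a distribution $[\sigma:p]$. The pointwise inequality $\sigma:p\le H(p)$ then turns into a non-trivial statement, the \emph{convexity inequality}
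\begin{equation}\label{eq:CI}
[\sigma:p]\le H(p)\qquad\text{in }\mathcal D'(\R^n).
\end{equation}
It is the basis of the uniqueness proof for \eqref{eq:system} and of the comparison of static and kinematic limit loads.

For elasticity sets that are bounded in the deviatoric directions, the pairing was constructed by Kohn and Temam \cite{KT} under smoothness assumptions on $\partial\Omega$ and $\Sigma$; see also \cite{Te,DDM}. Francfort and Giacomini \cite{FG} treated Lipschitz boundaries away from $\Sigma$. They turned the required behaviour on $\Sigma$ into a hypothesis, called admissibility, and verified it for finite $\Sigma$ in the plane. Pressure-sensitive and general sets $K$ were studied in \cite{BM,BC} with Dirichlet and with dissipative boundary conditions.

The work closest to ours is that of Babadjian and Llerena \cite{BL} on the well-posedness of \eqref{eq:system} for general $K$. They prove \eqref{eq:CI} for pure Dirichlet and pure Neumann conditions. For mixed conditions they prove it in $\R^n\setminus\Sigma$. They obtain it across $\Sigma$ if $n=2$ and $\Sigma$ is finite, or if $n=3$, the geometry is regular and $K$ is a cylinder with hydrostatic axis and bounded deviatoric section. They leave open whether, in general, energy can concentrate on $\Sigma$.

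We show that it can. Our first example is a ball in $\R^3$ in which $\Gamma_D$ consists of two tangent spherical caps, with an anisotropic set $K$ (Theorem \ref{thm:ball}). In this example the dynamic problem loses uniqueness, for a smooth force and zero initial data (Theorem \ref{thm:dyn}). The tangency is essential: for caps with disjoint closures, \eqref{eq:CI} and uniqueness hold for every $K$ and in every dimension (Theorem \ref{thm:caps}). Our second example shows that a classical choice of $K$ does not rescue the inequality. It applies to the standard criteria for metals and soils in all dimensions, with a Cantor-type interface (Theorem \ref{thm:classical}).

The first construction adapts the idea of Zhikov's checkerboard example for the Lavrentiev phenomenon \cite{Zh}. A fan of stress joins the two clamped caps, and a fan of displacement joins the two free cusps between them. Stress and strain take values in orthogonal subspaces, but the fans cross, and the crossing carries a unit flux of power into the point of tangency.

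The second construction uses Kahane's singular Zygmund measure \cite{Ka}. Such a measure is the traction of a stress with bounded deviator, so a null set can carry a load. We surround this null set by small clamped strips. They anchor every $H^1$ displacement, but they can be punched into the body at small plastic cost. Cantor sets were used in a different way to produce Lavrentiev gaps in \cite{BDS}.

The positive result rests on dilations glued by a partition of unity. This is a standard way to approximate under a convex constraint; see for instance \cite{KRS}.

Section \ref{sec:main} contains the setting, the results and examples of elasticity sets. The proofs occupy Section \ref{sec:proofs}. Appendix \ref{app} recalls Kahane's construction and verifies the properties of it that we use.

\section{Statement of the main results}\label{sec:main}
Let $n\ge2$, let $\M$ be the space of symmetric $n\times n$ matrices, and let $\be_1,\dots,\be_n$ be the standard basis of $\R^n$. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$, $\tau_D$ for the trace-free part of $\tau$, and $\nu$ for the outer normal. The tensor $\A$ is any symmetric positive definite linear map of $\M$.

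\begin{assumption}\label{ass1}
The domain and the elasticity set have the following properties.
\begin{enumerate}[label=(a\arabic*)]
\item\label{a1} $\Omega\subset\R^n$ is a bounded Lipschitz domain, and $\partial\Omega$ is the disjoint union of relatively open sets $\Gamma_D,\Gamma_N$ and their common relative boundary $\Sigma$, with $\Hs(\Sigma)=0$.
\item\label{a2} $K\subset\M$ is closed and convex, and contains the ball $\{|\tau|\le 2r_0\}$ for some $r_0>0$.
\end{enumerate}
\end{assumption}

Let $H(\dv)$ be the Hilbert space of all $\sigma\in L^2(\Omega;\M)$ with $\dv\sigma\in L^2(\Omega)^n$, and let $H^1_D=\{v\in H^1(\Omega)^n: v=0\text{ on }\Gamma_D\}$. The set $\cS$ of \emph{admissible stresses} consists of all $\sigma\in H(\dv)$ with $\sigma\in K$ a.e.\ and
\begin{equation}\label{eq:neumann}
\int_\Omega\sigma:Ev+\dv\sigma\cdot v\dx=0\qquad\text{for all }v\in H^1_D.
\end{equation}
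The set $\cA$ of \emph{admissible triples} consists of all $(u,e,p)$ such that $u\in BD(\Omega)\cap L^2(\Omega)^n$, $e\in L^2(\Omega;\M)$, $p$ is a bounded $\M$-valued measure on $\Omega\cup\Gamma_D$,
$$
Eu=e+p\ \text{ in }\Omega,\qquad p=-u\odot\nu\,\Hs\ \text{ on }\Gamma_D,
$$
and the measure $H(p)=H(\mathrm dp/\mathrm d|p|)\,|p|$ has finite total mass $\mathcal H(p)$. For $\sigma\in\cS$ and $(u,e,p)\in\cA$ the pairing is defined by
\begin{equation}\label{eq:pairing}
\langle[\sigma:p],\varphi\rangle=-\int_\Omega\varphi\,\sigma:e+\varphi\,\dv\sigma\cdot u+\sigma:(u\odot\nabla\varphi)\dx,\qquad\varphi\in C^\infty(\R^n).
\end{equation}

\begin{remark}
This is the setting of \cite[Section 3]{BL} with homogeneous boundary data. Condition \eqref{eq:neumann} is the variational form of $\sigma\nu=0$ on $\Gamma_N$, and it implies the distributional form. Our counterexamples are therefore valid under either reading.
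\end{remark}

We begin with the example in the ball. Set $V=\operatorname{span}\{\be_1\odot\be_3,\be_2\odot\be_3\}$.

\begin{theorem}\label{thm:ball}
Let $\Omega=\{x\in\R^3:|x-\be_1|<1\}$ and
$$
\Gamma_D=\{x\in\partial\Omega:|x_3|>x_1\},\qquad\Gamma_N=\{x\in\partial\Omega:|x_3|<x_1\}.
$$
Assume that $K$ satisfies \ref{a2}, that $V\subset K$, and that the entries $\tau_{11},\tau_{33}$ are bounded on $K$. Then there exist a $V$-valued $\sigma_*\in\cS$ with $\dv\sigma_*\in C^\infty(\overline\Omega)^3$ and a field $u_*\in W^{1,1}(\Omega)^3$ vanishing on $\Gamma_D$ such that $(u_*,0,Eu_*)\in\cA$ and
$$[\sigma_*:Eu_*]=\delta_0 .$$
Since $H(Eu_*)$ is absolutely continuous, \eqref{eq:CI} fails.
\end{theorem}

For the dynamic problem we use strong solutions that satisfy the flow rule in the sense of \eqref{eq:pairing}, as in \cite{BL}.

\begin{definition}\label{def:sol}
Let $f\in L^2(\Omega)^n$ and $T>0$. A \emph{solution starting from rest} is a triple $(u,e,p)\colon[0,T]\to\cA$ with the following properties, where $\sigma=\A e$.
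\begin{enumerate}[label=(\roman*)]
\item $u\in W^{2,\infty}(0,T;L^2)\cap C^{0,1}([0,T];BD)$, $e\in W^{1,\infty}(0,T;L^2)$, and $p$ is Lipschitz in the total variation norm. Moreover $u,\dot u,e,p$ vanish at $t=0$.
\item For a.e.\ $t$ we have $\sigma\in\cS$, $(\dot u,\dot e,\dot p)\in\cA$ and $\ddot u-\dv\sigma=f$. Here $\dot p$ is the weak$^*$ derivative.
\item For a.e.\ $t$ we have $H(\dot p)=[\sigma:\dot p]$ in $\mathcal D'(\R^n)$.
\end{enumerate}
\end{definition}

Testing (iii) with $\varphi=1$ shows that every solution satisfies the energy balance.

\begin{theorem}\label{thm:dyn}
Let $T>0$. Under Assumption \ref{ass1}, a solution starting from rest exists for every $f\in L^2(\Omega)^n$. In the situation of Theorem \ref{thm:ball} there is $f\in C^\infty(\overline\Omega)^3$ for which two such solutions have different velocities at time $T$.
\end{theorem}

Separating the caps removes the phenomenon.

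\begin{theorem}\label{thm:caps}
Let $\Omega\subset\R^n$ be a ball and let $\Gamma_D$ be a finite union of open spherical caps with pairwise disjoint closures. Then for every $K$ satisfying \ref{a2} the inequality \eqref{eq:CI} holds on $\cS\times\cA$, and solutions starting from rest are unique.
\end{theorem}

The next result concerns the classical yield criteria, which we describe as follows.

\begin{assumption}\label{ass2}
The set $K$ satisfies \ref{a2} and contains $-tI$ for all $t\ge0$. Moreover, there are $R,\kappa>0$ such that one of the following holds:
\begin{enumerate}[label=(b\arabic*)]
\item\label{b1} $|\tau_D|\le R$ for all $\tau\in K$;
\item\label{b2} $\tau\xi\cdot\xi\le(R-\kappa|\tau|)|\xi|^2$ for all $\tau\in K$ and $\xi\in\R^n$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:classical}
Let $n\ge2$ and let $K$ satisfy Assumption \ref{ass2}. Let $\Omega$ be a bounded smooth domain with
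$$(-2,3)\times(0,1)\times(-3,3)^{n-2}\subset\Omega\subset\{x_2>0\}.$$
There is a stress $\sigma_*$ with $\dist(\sigma_*,\M\setminus K)\ge r_0$ and $\sigma_*,\dv\sigma_*\in L^q(\Omega)$ for all $q<\infty$ that has the following property. For every $\ve>0$ there are a partition of $\partial\Omega$ as in \ref{a1} and a field $u\in W^{1,1}(\Omega)^n\cap L^\infty(\Omega)^n$ vanishing on $\Gamma_D$ such that $\sigma_*\in\cS$, $(u,0,Eu)\in\cA$ and
$$
\langle[\sigma_*:Eu],1\rangle=1,\qquad\int_\Omega H(Eu)\dx\le\ve .
$$
In particular, \eqref{eq:CI} fails if $\ve<1$.
\end{theorem}

Finally we record the consequences for static problems. For a load $f$, the static and kinematic limit loads and Hencky's functional are
\begin{gather*}
\lambda_{\rm s}=\sup\{\lambda:-\dv\sigma=\lambda f\text{ for some }\sigma\in\cS\},\\
\lambda_{\rm k}=\inf\Big\{\mathcal H(p):(u,0,p)\in\cA,\ \int_\Omega f\cdot u\dx=1\Big\},\\
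\mathcal F(u,e,p)=\frac12\int_\Omega\A e:e\dx+\mathcal H(p)-\int_\Omega f\cdot u\dx.
\end{gather*}

\begin{corollary}\label{cor}
In the situation of Theorem \ref{thm:ball}, or of Theorem \ref{thm:classical} with $\ve<1$, there is $\sigma\in\cS$ with $\dist(\sigma,\M\setminus K)\ge r_0$ such that, for the load $f=-\dv\sigma$,
$$
\lambda_{\rm k}<1\le\lambda_{\rm s}\qquad\text{and}\qquad-\infty=\inf_{\cA}\mathcal F<\inf\{\mathcal F(u,e,p):(u,e,p)\in\cA,\ u\in H^1_D\}.
$$
\end{corollary}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The load in Corollary \ref{cor} satisfies the usual uniform safe load condition, and yet $\mathcal F$ has no minimizer in $\cA$.
\item For the von Mises set, admissibility in the sense of \cite{FG} implies \eqref{eq:CI} for stresses with $\dv\sigma\in L^n$. Hence the interfaces of Theorem \ref{thm:classical} are negligible but not admissible.
\item The set $K$ in Theorem \ref{thm:ball} is anisotropic, and the interface in Theorem \ref{thm:classical} is irregular. We do not decide whether \eqref{eq:CI} holds for every $K$ when $n\ge3$ and both $\partial\Omega$ and $\Sigma$ are arbitrary smooth manifolds. We also do not claim dynamic non-uniqueness for the classical criteria.
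\end{enumerate}
\end{remark}

\begin{example}
Let $c>0$, and write $\lambda_{\max},\lambda_{\min}$ for the extreme eigenvalues of $\tau$.
\begin{enumerate}
\item (Bounded normal stresses.) Theorem \ref{thm:ball} applies to $K=\{|\tau_{11}|,|\tau_{22}|,|\tau_{33}|\le c\}$.
\item (Metals.) The von Mises set $\{|\tau_D|\le c\}$ and the Tresca set $\{\lambda_{\max}-\lambda_{\min}\le c\}$ satisfy Assumption \ref{ass2} with \ref{b1}.
\item (Soils.) The Mohr--Coulomb set $\{\lambda_{\max}-m\lambda_{\min}\le c\}$ with $0<m<1$ satisfies Assumption \ref{ass2} with \ref{b2}. So does the Drucker--Prager set $\{|\tau_D|+\gamma\tr\tau\le c\}$ for $0<\gamma<1/\sqrt{n(n-1)}$, because $\lambda_{\max}\le\sqrt{(n-1)/n}\,|\tau_D|+\frac1n\tr\tau$.
\end{enumerate}
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Smooth stresses and the evolution problem}
Put $U=\R^n\setminus\overline{\Gamma_N}$, so that $U\cap\overline\Omega=\Omega\cup\Gamma_D$. Let $\cS_0$ be the closure in $H(\dv)$ of the restrictions to $\Omega$ of the fields in $C_c^\infty(U;K)$. This is a closed convex subset of $\cS$. We use the trace and Green's formula in $BD$ on Lipschitz domains \cite[Theorem 3.2]{Ba}.

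\begin{lemma}\label{l:smooth}
Let Assumption \ref{ass1} hold.
\begin{enumerate}[label=(\roman*)]
\item The inequality \eqref{eq:CI} holds on $\cS_0\times\cA$.
\item Let $u\in L^2(\Omega)^n$ and $e\in L^2(\Omega;\M)$, and suppose that
$$m:=\sup_{\tau\in\cS_0}\Big(-\int_\Omega\tau:e+\dv\tau\cdot u\dx\Big)<\infty.$$
Then $(u,e,p)\in\cA$ for a unique $p$, and $\mathcal H(p)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\tau\in C_c^\infty(U;K)$ and $\varphi\ge0$, Green's formula gives
$$\langle[\tau:p],\varphi\rangle=\int\varphi\,\tau:\mathrm dp\le\int\varphi\dd H(p).$$
The left-hand side is continuous in $\tau\in H(\dv)$.

(ii) Extend $u$ and $e$ by zero and set $p=Eu-e$ in $\mathcal D'(U)$. Then $m$ is the supremum of $\langle p,\tau\rangle$ over $C_c^\infty(U;K)$. By \ref{a2}, $p$ is a measure with $2r_0|p|(U)\le m$. Thus $u\in BD(\Omega)$, and Green's formula identifies $p$ on $\Gamma_D$.

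It remains to show that $m=\mathcal H(p)$. Clearly $m\le\mathcal H(p)$. Conversely, $\mathcal H(p)$ is the supremum of $\int\tau:\mathrm dp$ over bounded Borel fields $\tau$ with values in $K$. Such a field can be approximated in $L^1(|p|)$ by fields in $C_c(U;\M)$. Projecting these onto $K$ and mollifying gives approximations in $C_c^\infty(U;K)$.
\end{proof}

The next lemma solves the stress formulation of Duvaut and Lions \cite{DL} over an arbitrary intermediate class of stresses.

\begin{lemma}\label{l:evol}
Let $\cC\subset H(\dv)$ be closed and convex with $\cS_0\subset\cC\subset\cS$, and let $f\in L^2(\Omega)^n$. There is a unique $(v,\sigma)\in W^{1,\infty}(0,T;L^2\times L^2)$ vanishing at $t=0$ such that for a.e.\ $t$
\begin{equation}\label{eq:VI}
\sigma\in\cC,\qquad\dot v=\dv\sigma+f,\qquad W_t(\tau)\le W_t(\sigma)\quad\text{for all }\tau\in\cC,
\end{equation}
where $W_t(\tau)=-\int_\Omega\tau:\A^{-1}\dot\sigma+\dv\tau\cdot v\dx$. It has the following properties.
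\begin{enumerate}[label=(\roman*)]
\item If $\bar\sigma\in\cC$ and $-\dv\bar\sigma=f$, then $\|v(t)\|_{L^2}^2\le\int_\Omega\A^{-1}\bar\sigma:\bar\sigma\dx$ for all $t$.
\item For $u=\int_0^tv$ and $e=\A^{-1}\sigma$ there is $p$ such that $(u,e,p)$ satisfies (i) and (ii) of Definition \ref{def:sol}.
\item For a.e.\ $t$, every $\sigma_0\in\cS_0$ with $W_t(\sigma_0)=W_t(\sigma)$ satisfies $[\sigma_0:\dot p]=H(\dot p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equip $L^2\times L^2$ with the scalar product $\int_\Omega v\cdot v'+\A^{-1}\sigma:\sigma'\dx$. For $\sigma\in\cC$, let $\mathcal M(v,\sigma)$ be the set of pairs $(-\dv\sigma,\zeta)$ with
$$
\int_\Omega\A^{-1}\zeta:(\tau-\sigma)\dx\le\int_\Omega v\cdot\dv(\tau-\sigma)\dx\qquad\text{for all }\tau\in\cC .
$$
Then \eqref{eq:VI} reads $(\dot v,\dot\sigma)+\mathcal M(v,\sigma)\ni(f,0)$. Adding the inequalities for two points of the graph shows that $\mathcal M$ is monotone. Given $(a,b)\in L^2\times L^2$, let $\sigma$ minimize
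$$\int_\Omega\A^{-1}(\tau-b):(\tau-b)+|a+\dv\tau|^2\dx$$
over $\tau\in\cC$, and put $v=a+\dv\sigma$. The optimality condition says that $(a,b)\in(v,\sigma)+\mathcal M(v,\sigma)$. Hence $\mathcal M$ is maximal monotone, and $(0,0)\in\mathcal M(0,0)$.

By \cite[Th\'eor\`eme 3.1]{Br}, the evolution equation of a maximal monotone operator has a unique Lipschitz solution for each initial value in its domain, and the distance between two solutions does not increase. We apply this to $\mathcal M-(f,0)$. Comparison with the stationary solution $(0,\bar\sigma)$ gives (i).

Since $\dv\sigma=\dot v-f$, the function $t\mapsto W_t(\sigma(t))$ is essentially bounded. By \eqref{eq:VI} and Lemma \ref{l:smooth}(ii), for a.e.\ $t$ there is $q(t)$ with $(v,\dot e,q)\in\cA$ and
\begin{equation}\label{eq:mass}
2r_0|q(t)|(U)\le\mathcal H(q(t))=\sup_{\cS_0}W_t\le W_t(\sigma)\le C .
\end{equation}
Extend $u$ and $e$ by zero and put $p=Eu-e$ in $\mathcal D'(U)$. Then $\langle p(t),\tau\rangle=\int_0^t\langle q(s),\tau\rangle\dd s$ for all $\tau\in C_c^\infty(U;\M)$. Thus $p$ is Lipschitz with $\dot p=q$. Moreover $(u,e,p)(t)\in\cA$ by Lemma \ref{l:smooth}(ii), and (ii) follows.

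In (iii), the measure $H(\dot p)-[\sigma_0:\dot p]$ is non-negative by Lemma \ref{l:smooth}(i). Its total mass is $\mathcal H(\dot p)-W_t(\sigma_0)$, which is at most $0$ by \eqref{eq:mass}.
\end{proof}

\subsection{The ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
{\bf Step 1:} The fields.

Let $a\in C^\infty(\R)$ be such that $\alpha:=a'$ belongs to $C_c^\infty((-1,1))$ and $\int\alpha=1$. For $0<\delta\le\frac12$, let $\zeta\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,\delta/2]$ and $0$ on $[\delta,\infty)$. On $\{x_1>0\}$, which contains $\overline\Omega\setminus\{0\}$, define
\begin{gather*}
w=(\partial_2,-\partial_1,0)\,a\Big(\frac{x_2}{x_1}\Big)=\alpha\Big(\frac{x_2}{x_1}\Big)\Big(\frac1{x_1},\frac{x_2}{x_1^2},0\Big),\qquad\sigma_*=2\zeta(x_1)\,w\odot\be_3,\\
u_*=(-\partial_1,0,\partial_3)\,a\Big(\frac{x_3}{x_1}\Big)=\alpha\Big(\frac{x_3}{x_1}\Big)\Big(\frac{x_3}{x_1^2},0,\frac1{x_1}\Big).
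\end{gather*}
The field $w$ is divergence free and independent of $x_3$. Hence $\sigma_*$ is $V$-valued and
$$f_*:=-\dv\sigma_*=-\zeta'(x_1)\,w_1\,\be_3\in C^\infty(\overline\Omega)^3 .$$
The field $u_*$ is independent of $x_2$, and $\partial_3(u_*)_1+\partial_1(u_*)_3=0$. Hence
\begin{equation}\label{eq:orth}
Eu_*\in\operatorname{span}\{\be_1\otimes\be_1,\be_3\otimes\be_3\},\qquad\sigma_*:Eu_*=0,\qquad H(Eu_*)\le C|Eu_*| .
\end{equation}

{\bf Step 2:} Admissibility.

In $\Omega$ we have $x_2^2+x_3^2<2x_1$. So the slice $\{x_1=t\}$ meets each of the sets $\{|x_2|\le x_1\}\cap\Omega$ and $\{|x_3|\le x_1\}\cap\Omega$ in an area of at most $Ct^{3/2}$. The first set carries $\sigma_*$ and the second carries $u_*$. Since $|\sigma_*|^2+|u_*|^2+|\nabla u_*|\le Cx_1^{-2}$, we obtain
\begin{equation}\label{eq:L2}
\|\sigma_*\|_{L^2}^2\le C\delta^{1/2},\qquad u_*\in L^2(\Omega)^3\cap W^{1,1}(\Omega)^3 .
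\end{equation}
As $u_*$ vanishes near every point of $\Gamma_D$, we have $(u_*,0,Eu_*)\in\cA$.

If $|x_2|,|x_3|\le x_1$ and $0<x_1\le\frac12$, then $|x|^2\le3x_1^2<2x_1$. This means that
\begin{equation}\label{eq:pyramid}
\{x:|x_2|,|x_3|\le x_1,\ 0<x_1\le\tfrac12\}\subset\Omega .
\end{equation}
Therefore $\sigma_*$ vanishes near every point of $\overline{\Gamma_N}\setminus\{0\}$. Let $\eta_s$ be a smooth cut-off with $\eta_s=0$ on $B_{s/2}(0)$, $\eta_s=1$ outside $B_s(0)$ and $|\nabla\eta_s|\le C/s$. For $v\in H^1_D$, Green's formula yields
$$
\Big|\int_\Omega\eta_s(\sigma_*:Ev+\dv\sigma_*\cdot v)\dx\Big|\le\|\sigma_*\|_{L^2(\Omega\cap B_s(0))}\|v\|_{L^6(\Omega)}\|\nabla\eta_s\|_{L^3(\R^3)} .
$$
The last factor is bounded, so the right-hand side tends to $0$ as $s\to0$. Hence $\sigma_*\in\cS$.

{\bf Step 3:} The pairing.

The field $j=\sigma_*u_*$ is supported in the pyramid \eqref{eq:pyramid}. For $x_1\le\delta/2$ its first component is $x_1^{-2}\alpha(x_2/x_1)\alpha(x_3/x_1)$. By \eqref{eq:pairing}, \eqref{eq:orth} and the divergence theorem,
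\begin{align*}
\langle[\sigma_*:Eu_*],\varphi\rangle&=-\lim_{t\to0}\int_{\Omega\cap\{x_1>t\}}\dv(\varphi j)\dx\\
&=\lim_{t\to0}\int_{\R^2}\varphi(t,ty_2,ty_3)\,\alpha(y_2)\alpha(y_3)\dd y=\varphi(0).\qedhere
\end{align*}
\end{proof}

For later use we note that the choice $\varphi=1$ gives
\begin{equation}\label{eq:power}
\int_\Omega f_*\cdot u_*\dx=1 .
\end{equation}
We also note that $u_*$ and the number $h:=\int_\Omega H(Eu_*)\dx\in(0,\infty)$ do not depend on $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Existence follows from Lemma \ref{l:evol} with $\cC=\cS_0$, taking $\sigma_0=\sigma$ in (iii). In the situation of Theorem \ref{thm:ball} we construct a second solution from the class $\cC=\cS_0+\R\sigma_*$.

{\bf Step 1:} The class $\cC$ is closed.

A closed convex set that contains the subspace $V$ satisfies $K+V=K$. Hence $\cC\subset\cS$. For $\tau\in\cS$ let
$$\Phi(\tau)=\int_\Omega\tau:Eu_*+\dv\tau\cdot u_*\dx .$$
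By \eqref{eq:orth}, the first term involves only the entries $\tau_{11},\tau_{33}$, which are uniformly bounded. By dominated convergence, $\Phi$ is continuous on $\cS$ for the norm of $H(\dv)$. By Green's formula it vanishes on $C_c^\infty(U;K)$, and so
\begin{equation}\label{eq:Phi}
\Phi=0\ \text{ on }\cS_0,\qquad\Phi(\sigma_*)=-1 ,
\end{equation}
where the second identity is \eqref{eq:power}. Suppose that $\tau_k+c_k\sigma_*$ converges in $H(\dv)$ with $\tau_k\in\cS_0$. Then $c_k=-\Phi(\tau_k+c_k\sigma_*)$ converges, and hence so does $\tau_k$. Thus $\cC$ is closed.

{\bf Step 2:} The flow rule.

Let $(u,e,p)$ be given by Lemma \ref{l:evol} for this $\cC$. Fix a time at which its conclusions hold, and write $\sigma=\sigma_0+c\sigma_*$ with $\sigma_0\in\cS_0$. Choosing $\tau=\sigma\pm\sigma_*$ in \eqref{eq:VI} gives $W_t(\sigma_*)=0$. By Lemma \ref{l:evol}(iii), $[\sigma_0:\dot p]=H(\dot p)$. It remains to prove that $[\sigma_*:\dot p]=0$.

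By \eqref{eq:pairing}, $\langle[\sigma_*:\dot p],\varphi\rangle=W_t(\varphi\sigma_*)$. If $\varphi$ vanishes near $0$, then $\varphi\sigma_*$ is the restriction of a field in $C_c^\infty(U;V)$. All its real multiples lie in $\cS_0$, where $W_t$ is bounded above. Hence $W_t(\varphi\sigma_*)=0$.

For general $\varphi$, put $\psi=\varphi-\varphi(0)$. Since $|\psi\nabla\eta_s|\le C$ on $B_s(0)$, we have $\eta_s\psi\sigma_*\to\psi\sigma_*$ in $H(\dv)$. Therefore
$$W_t(\varphi\sigma_*)=\varphi(0)W_t(\sigma_*)+\lim_{s\to0}W_t(\eta_s\psi\sigma_*)=0 .$$
So $(u,e,p)$ is a solution starting from rest.

{\bf Step 3:} The two solutions differ.

Take $f=2hf_*$. Let $(v^{\rm I},\sigma^{\rm I})$ correspond to $\cS_0$ and $(v^{\rm II},\sigma^{\rm II})$ to $\cC$. By \eqref{eq:power} and \eqref{eq:Phi},
$$
\frac{\mathrm d}{\mathrm dt}\int_\Omega v^{\rm I}\cdot u_*\dx=2h+\int_\Omega\dv\sigma^{\rm I}\cdot u_*\dx=2h-\int_\Omega\sigma^{\rm I}:Eu_*\dx\ge h .
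$$
Hence $\int_\Omega v^{\rm I}(T)\cdot u_*\dx\ge hT$. On the other hand, Lemma \ref{l:evol}(i) with $\bar\sigma=2h\sigma_*$ and \eqref{eq:L2} give
$$\int_\Omega v^{\rm II}(T)\cdot u_*\dx\le Ch\,\delta^{1/4},$$
with $C$ independent of $\delta$. It suffices to choose $\delta$ so small that $C\delta^{1/4}<T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:caps}]
It is enough to show that $\cS=\cS_0$. Indeed, \eqref{eq:CI} then follows from Lemma \ref{l:smooth}(i). Moreover, every solution then satisfies $W_t(\tau)\le\mathcal H(\dot p)=W_t(\sigma)$ for all $\tau\in\cS$, so it coincides with the solution of \eqref{eq:VI}.

We may assume that $\Omega$ is the unit ball centred at $0$. Let $\sigma\in\cS$ be extended by zero. By \eqref{eq:neumann}, its divergence in $\R^n\setminus\overline{\Gamma_D}$ is the zero extension of $\dv\sigma$.

Suppose first that $\Gamma_D$ is a single cap $D=\{x\in\partial\Omega:x\cdot b>c\}$ with $|b|=1$ and $|c|<1$. The field $X(x)=b-cx$ does not vanish on $\partial\Omega$, and there $X\cdot x=b\cdot x-c$. For small $s>0$ consider the dilation (a translation if $c=0$)
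$$T_s(x)=x+sX(x),\qquad T_s^{-1}(x)=x-\frac{s}{1-sc}X(x).$$
Expanding the squares shows that $|T_s|>1$ on $\overline D$ and $|T_s^{-1}|>1$ on $\partial\Omega\setminus D$. Consequently the $K$-valued field $\sigma\circ T_s^{-1}$ vanishes near $\partial\Omega\setminus D$. In a neighbourhood of $\overline\Omega$ its divergence is $(1-sc)^{-1}(\dv\sigma)\circ T_s^{-1}$. It therefore converges to $\sigma$ in $H(\dv)$ as $s\to0$, and its mollifications at sufficiently small scales belong to $C_c^\infty(U;K)$.

For several caps $D_j$, take a smooth partition of unity $(\varphi_j)$ on $\R^n$ such that $\supp\varphi_j$ misses $\overline{D_i}$ for $i\ne j$. Choose smooth functions $0\le\chi_j\le1$ that equal $1$ on $\supp\varphi_j$ and vanish near these $\overline{D_i}$. The field $\chi_j\sigma$ is $K$-valued and has square integrable divergence outside $\overline{D_j}$. By the previous paragraph it is approximated by smooth, compactly supported, $K$-valued fields $\tau_j$ that vanish near $\partial\Omega\setminus D_j$. The convex combinations $\sum_j\varphi_j\tau_j$ lie in $C_c^\infty(U;K)$ and approximate $\sigma$.
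\end{proof}

\subsection{The classical criteria}
We need two ingredients. The first is Kahane's measure; its properties are verified in Appendix \ref{app}. A \emph{gap} of a compact set $Z\subset\R$ is a bounded component of $\R\setminus Z$.

\begin{lemma}\label{l:kahane}
There are a compact null set $Z\subset[0,1]$ and a probability measure $\mu$ on $Z$ with the following properties for all integers $k\ge0$.
\begin{enumerate}[label=(\roman*)]
\item $Z$ is covered by a family $\mathcal I_k$ of non-overlapping closed subintervals of $[0,1]$ of length $4^{-k}$. Each of them contains a gap of length at least $4^{-2k-3}$.
\item $\mu(J)\le C(k+1)4^{-k}$ for every interval $J$ of length $4^{-k}$.
\item If $g\in C_c^\infty((-2,2))$ and $\int g=0$, then $\big|\int g\big(\frac{s-x}y\big)\dd\mu(s)\big|\le C_g\,y$ for all $x\in\R$ and $0<y\le1$.
\end{enumerate}
\end{lemma}

The second ingredient is an indentation mechanism with finite dissipation. We regard planar fields as fields on $\R^n$ that depend only on $(x_1,x_2)$.

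\begin{lemma}\label{l:punch}
Let $K$ satisfy Assumption \ref{ass2}, and let $(r,\vartheta)$ be polar coordinates in the half-plane $\{x_2\ge0\}$. There is a Lipschitz planar field $z$ with $z=\be_2$ for $r\le1$, $z=0$ for $r\ge4$, and $H(Ez)\le C$.
\end{lemma}

\begin{proof}
Let $\eta(r)$ be smooth with $\eta=1$ for $r\le2$ and $\eta=0$ for $r\ge3$. In case \ref{b1} take $z=(-\partial_2,\partial_1)(x_1\eta)$. Then $\tr Ez=0$, so $H(Ez)\le R|Ez|$.

In case \ref{b2} let $\phi=(r-1)(4-r)(2\pi-\vartheta)$ on the closed half-annulus $\{1\le r\le4,\ 0\le\vartheta\le\pi\}$. There $\phi\ge0$ and $\nabla\phi$ does not vanish. If $m\ge3$ is a sufficiently large integer, then for all $\tau\in K$
$$
\tau:\nabla^2(\phi^m)\le m\phi^{m-2}\big((m-1)(R-\kappa|\tau|)|\nabla\phi|^2+C|\tau|\big)\le\phi^{m-2}(C_m-|\tau|).
$$
Extend $\phi$ by zero and set $z=\eta\be_2+\Lambda\nabla(\phi^m)$. Then
$$\tau:Ez\le C|\tau|\mathbf 1_{\{2\le r\le3\}}+\Lambda\phi^{m-2}(C_m-|\tau|).$$
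Since $\phi\ge1$ for $2\le r\le3$, the right-hand side is bounded above uniformly in $\tau$ once $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Write $x=(x_1,x_2,x'')$. If $n=2$, all factors that involve $x''$ are omitted.

{\bf Step 1:} The stress.

Choose an even function $0\le\varrho\in C_c^\infty((-2,2))$ with $\int\varrho=\int t^2\varrho=1$. Put
$$
N(t)=\varrho(t)\Big((\be_2-t\be_1)\otimes(\be_2-t\be_1)+\sum_{j\ge3}\be_j\otimes\be_j\Big).
$$
Then $\int N=I$ and $N(t)(\be_1+t\be_2)=0$. For $x_2>0$ define
$$
S(x)=-\frac1{x_2}\int N\Big(\frac{s-x_1}{x_2}\Big)\dd\mu(s),\qquad P(x)=\frac1{x_2}\int\varrho\Big(\frac{s-x_1}{x_2}\Big)\dd\mu(s)\ge0 .
$$
With $t=(s-x_1)/x_2$, the divergence of $x_2^{-1}N(t)$ equals $-x_2^{-2}\frac{\mathrm d}{\mathrm dt}\big(N(t)(\be_1+t\be_2)\big)=0$. Hence $\dv S=0$. The kernel $N-\varrho I$ has mean zero, so Lemma \ref{l:kahane}(ii),(iii) give, for $x_2\le1$,
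\begin{equation}\label{eq:S}
|S+PI|\le C_0,\qquad|S|\le C(1+|\log x_2|),\qquad S=0\ \text{ if }\dist(x_1,Z)\ge2x_2 .
\end{equation}

Let $\chi=\zeta(x_2)\theta(x'')$ be a smooth cut-off with values in $[0,1]$, where $\zeta=1$ near $0$, $\zeta=0$ on $[\frac12,\infty)$, and $0\ne\theta\in C_c^\infty((-1,1)^{n-2})$. Set $\sigma_*=\beta\chi S$ with $\beta=r_0/C_0$. Since $K$ is closed, convex and contains the ray $\{-tI\}_{t\ge0}$, we have $K-tI\subset K$ for $t\ge0$. By \ref{a2} and \eqref{eq:S}, $\dist(\sigma_*,\M\setminus K)\ge r_0$.

Both $\sigma_*$ and $f:=-\dv\sigma_*=-\beta S\nabla\chi$ lie in $L^q(\Omega)$ for all $q<\infty$. They are supported in $[-1,2]\times[0,\frac12]\times\supp\theta$. Since $S_{22}=-P$, $S_{2j}=0$ for $j\ge3$, and $\int P\dd x_1=1$, we have
\begin{equation}\label{eq:c0}
\int_\Omega f\cdot\be_2\dx=-c_0,\qquad c_0:=\beta\int\theta\dd x''>0 .
\end{equation}

{\bf Step 2:} The partition.

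Fix $0<\gamma\le\frac1{24}$. For each gap $G$ of $Z$, with midpoint $c_G$, put $\ell_G=\gamma|G|$ and $J_G=(c_G-\ell_G,c_G+\ell_G)$. Define
$$
\Gamma_D=\bigcup_GJ_G\times\{0\}\times(-2,2)^{n-2},\qquad\Gamma_N=\partial\Omega\setminus\overline{\Gamma_D},\qquad\Sigma=\overline{\Gamma_D}\setminus\Gamma_D .
$$
At a point of $\Sigma$, either $x_1\in Z$, or $x_1$ is an endpoint of some $J_G$, or $x''\in\partial(-2,2)^{n-2}$. Hence $\Hs(\Sigma)=0$. Each such point is a limit of points of $\Gamma_N$; for $x_1\in Z$ this follows from Lemma \ref{l:kahane}(i). Thus \ref{a1} holds.

{\bf Step 3:} The traction condition.

Let $v\in H^1_D$ and $k\ge1$. Let $\eta_k(x_2)$ be smooth, with $\eta_k=0$ for $x_2\le4^{-k-1}$, $\eta_k=1$ for $x_2\ge4^{-k}$, and $|\eta_k'|\le C4^k$. The field $\eta_k\sigma_*$ is smooth and has compact support in $\Omega$. Therefore \eqref{eq:neumann} follows once we show that
\begin{equation}\label{eq:goal}
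\int_\Omega|\eta_k'|\,|\sigma_*|\,|v|\dx\to0\qquad\text{as }k\to\infty .
\end{equation}

For $I\in\mathcal I_k$ let $R_I=5I\times(0,4^{-k})$, where $5I$ is the concentric interval of five times the length. There are at most $4^k$ such rectangles, and their overlap is bounded. By \eqref{eq:S}, the integrand in \eqref{eq:goal} vanishes outside $\bigcup_IR_I\times(-1,1)^{n-2}$ and is at most $C(k+1)4^k|v|$.

Each $I$ contains an interval $J_G$ of length at least $\gamma4^{-2k-3}$. For a.e.\ $x''\in(-1,1)^{n-2}$, the slice $\tilde v=v(\cdot,\cdot,x'')$ belongs to $H^1(R_I)$ and has zero trace on $J_G\times\{0\}$. Let $m_I$ be its mean over $R_I$. The trace embedding $H^1\subset L^4$ of a rectangle, Poincar\'e's inequality and scaling give
$$
|m_I|\,|J_G|^{1/4}\le\|\tilde v-m_I\|_{L^4(5I\times\{0\})}\le C4^{-k/4}\|\nabla\tilde v\|_{L^2(R_I)} .
$$
Using Poincar\'e's inequality once more,
$$
\int_{R_I}|\tilde v|\le C4^{-2k}\big(|m_I|+\|\nabla\tilde v\|_{L^2(R_I)}\big)\le C_\gamma4^{-7k/4}\|\nabla\tilde v\|_{L^2(R_I)} .
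$$
We sum over $I$ with the Cauchy--Schwarz inequality and integrate in $x''$. This bounds the integral in \eqref{eq:goal} by
$$C_\gamma(k+1)\,4^{k}\,4^{-7k/4}\,4^{k/2}\|\nabla v\|_{L^2(\Omega)}=C_\gamma(k+1)4^{-k/4}\|\nabla v\|_{L^2(\Omega)},$$
which tends to $0$. Hence $\sigma_*\in\cS$.

{\bf Step 4:} The displacement.

With $z$ from Lemma \ref{l:punch}, set
$$
z_G(x)=z\Big(\frac{x_1-c_G}{\ell_G},\frac{x_2}{\ell_G}\Big),\qquad u=\frac1{c_0}\Big(-\be_2+\sum_Gz_G\Big).
$$
On the support of $z_G$ we have $x_1\in G$ and $\dist(x_1,Z)\ge\frac12|G|-4\ell_G\ge8\ell_G\ge2x_2$. So these supports are pairwise disjoint, and $f$ vanishes on them by \eqref{eq:S}. Scaling gives
$$\int_\Omega|\nabla z_G|+H(Ez_G)\dx\le C\ell_G ,$$
and $\sum_G\ell_G\le\gamma$. Consequently $u\in W^{1,1}\cap L^\infty$, $u=0$ on $\Gamma_D$, and $\int_\Omega H(Eu)\dx\le C\gamma$ with $C$ independent of $\gamma$. Finally, by \eqref{eq:c0},
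$$\langle[\sigma_*:Eu],1\rangle=\int_\Omega f\cdot u\dx=1 .$$
We conclude by choosing $\gamma$ with $C\gamma\le\ve$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the situation of Theorem \ref{thm:ball} take $\sigma=2h\sigma_*$ and $u=u_*/(2h)$. In that of Theorem \ref{thm:classical} take $\sigma=\sigma_*$ and the field $u$ given there. In both cases $\dist(\sigma,\M\setminus K)\ge r_0$, and for $f=-\dv\sigma$ we have
$$\int_\Omega H(Eu)\dx<1=\int_\Omega f\cdot u\dx .$$
Thus $\lambda_{\rm k}<1\le\lambda_{\rm s}$, and $\mathcal F(tu,0,tEu)\to-\infty$ as $t\to\infty$.

If instead $(v,e,p)\in\cA$ with $v\in H^1_D$, then $p=Ev-e\in L^2$. By \eqref{eq:neumann}, $\int_\Omega f\cdot v\dx=\int_\Omega\sigma:(e+p)\dx$. Since $\sigma:p\le H(p)$ a.e.,
$$
\mathcal F(v,e,p)\ge\int_\Omega\tfrac12\A e:e-\sigma:e\dx\ge-\frac12\int_\Omega\A^{-1}\sigma:\sigma\dx.\qedhere
$$
\end{proof}

\appendix
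\section{Kahane's measure}\label{app}
The construction below is due to Kahane \cite{Ka}.

\begin{proof}[Proof of Lemma \ref{l:kahane}]
We define functions $d_k$ that are constant on the $4$-adic intervals of length $4^{-k}$, starting from $d_0=\mathbf 1_{[0,1)}$. If $d_k=m>0$ on such an interval, then $d_{k+1}$ takes the values
$$m-1,\quad m+1,\quad m+1,\quad m-1$$
on its four quarters, from left to right. If $d_k=0$ on the interval, then $d_{k+1}=0$ there. By induction, $d_k$ is integer valued, $0\le d_k\le k+1$, and the values of $d_k$ on adjacent intervals differ by at most $2$.

The masses that $d_k\dx$ gives to $4$-adic intervals are eventually constant. Hence these measures converge weakly to a probability measure $\mu$ that satisfies (ii). In particular $\mu$ has no atoms, and $\mu(I)=\int_Id_k\dx$ for each $4$-adic interval $I$ of length $4^{-k}$.

Let $\mathcal I_k$ consist of the closures of the intervals of length $4^{-k}$ on which $d_k>0$, and put $Z=\bigcap_k\bigcup_{I\in\mathcal I_k}I$. Then $\mu(Z)=1$. Under Lebesgue measure on $[0,1)$, the sequence $(d_k)$ is a simple random walk started at $1$ and stopped at $0$. By recurrence, $|Z|=0$.

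For (i), let $I\in\mathcal I_k$. On its third quarter $d_{k+1}\le k+2$. Passing $k+2$ times to the leftmost quarter, we reach an interval of length $4^{-2k-3}$ on which $d_{2k+3}=0$. Its interior misses $Z$. The second and third quarters of $I$ have positive $\mu$-measure, so $Z\cap I$ has points on both sides of this interval. It therefore lies, up to its endpoints, in a gap contained in $I$.

For (iii), choose $k$ with $4^{-k-1}<y\le4^{-k}$, and write $g_y(s)=g((s-x)/y)$. On the support of $g_y$ the oscillation of $d_k$ is bounded by an absolute constant. Since $\int g_y=0$, it follows that $|\int g_yd_k\dd s|\le C_gy$. For $j\ge k$, the function $d_{j+1}-d_j$ is bounded by $1$ and has mean zero on each $4$-adic interval of length $4^{-j}$. Hence
$$\Big|\int g_y(d_{j+1}-d_j)\dd s\Big|\le4^{-j}\int|g_y'|\dd s=C_g4^{-j}.$$
Summing over $j\ge k$ proves (iii).
\end{proof}

\end{document}
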